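\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\allowdisplaybreaks

\newcommand{\LA}{\langle}
\newcommand{\RA}{\rangle}
\newcommand{\gothg}{{\mathfrak g}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of long-time existence]{A short proof of long-time existence for Yang-Mills flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Waldron's theorem that Yang-Mills flow in dimension four cannot become singular in finite time. One energy estimate for $D^*F,$ with a weight that vanishes at the initial time, replaces both the heat-kernel analysis and the induction on scales in the original argument.
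\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a Riemannian four-manifold $M$ with empty boundary, and a vector bundle $E$ over $M$ carrying a fiber metric. The Yang-Mills flow is the equation
\begin{equation}\tag{YM}
\frac{\partial A}{\partial t} = - D_A^* F_A
\end{equation}
for a family of metric connections $A(t)$ with curvature $F = F_{A(t)}.$ It moves $A$ in the direction of steepest descent for the energy $\frac12 \int_M |F|^2 \, dV.$

On compact manifolds, solutions exist for all time in dimensions two and three (R\aa de \cite{rade}) and may blow up in dimensions five and above (Naito \cite{naito}). In dimension four, Struwe \cite{struwe} and Kozono, Maeda, and Naito \cite{kozono} showed that the only possible obstruction is concentration of energy at a point. For harmonic map flow from a surface, such concentration does happen \cite{cdy}. For (YM), it was excluded in the holomorphic setting by Donaldson \cite{donsurface}, under a symmetry assumption by Schlatter, Struwe, and Tahvildar-Zadeh \cite{sstz}, and under smallness of the self-dual curvature by Waldron \cite{instantons}; see also \cite{gap}. The general case was settled by Waldron \cite{lte}, whose proof is the only one known to us. Our purpose is to give a simpler one.

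\begin{thm}[Waldron \cite{lte}]\label{mainthm}
Let $T < \infty,$ and let $A(t)$ solve (YM) smoothly on $M^4 \times [0,T).$ Assume
\begin{equation}\label{finiteenergy}
\sup_{0 \leq t < T} \int_M |F(t)|^2 \, dV + \int_0^T \!\!\! \int_M |D^*F|^2 \, dV dt < \infty.
\end{equation}
Then at every point $x \in M,$
\begin{equation}\label{noconcentration}
\lim_{\lambda \to 0} \, \limsup_{t \to T} \int_{B_\lambda(x)} |F(t)|^2 \, dV = 0,
\end{equation}
and $A(t)$ converges in $C^\infty_{loc}$ as $t \to T.$
\end{thm}

When $M$ is compact, (\ref{finiteenergy}) holds automatically. The short-time theory of \cite{struwe} then starts the flow, and restarts it at any finite time.

\begin{cor}[\cite{lte}]
On a compact four-manifold, each smooth solution of (YM) can be continued to $[0,\infty).$ The same holds for Struwe's weak solution with $H^1$ initial data, which remains smooth modulo gauge at all positive times.
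\end{cor}

We retain the strategy of \cite{lte}. An energy identity with weight $r^2,$ together with sharp decay of $F$ and $D^*F$ in the neck, shows that shrinking a bubble of size $\lambda$ by a fixed factor has a cost of order $1/|\log \lambda|.$ These costs add up to a harmonic series.

Most of \cite{lte} is occupied by two tasks. The first is to prove the decay estimates, using a coupled system of three parabolic inequalities and a detailed study of the heat equation on annuli (\cite{lte}, \S 4--5 and the Appendix). These estimates take effect only after a waiting time, during which the bubble may shrink further. The second task is to overcome this delay, by an induction on the curvature scale over all solutions at once (\cite{lte}, \S 6).

Here the first task reduces to two inequalities in one space variable, each of which is integrated against an explicit weight. The second does not arise. Our weight for $D^*F$ vanishes at the initial time, so the cost estimate, Proposition \ref{costprop}, applies separately to each time interval, however short. We do not recover the pointwise neck estimates of \cite{lte}, which Theorem \ref{mainthm} does not require.

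The energy identities are derived in \S \ref{stresssection}, which ends with an outline of the argument, and \S \ref{regsection} contains the standard small-energy estimates. The two differential inequalities are proved in \S \ref{splitsection} and integrated in \S \ref{decaysection}. The proof is completed in \S \ref{proofsection}. We allow an arbitrary metric throughout and assume no result of \cite{lte}. Apart from textbook linear theory, we quote only Uhlenbeck's Coulomb gauge on $S^3$ and the local derivative estimates for a flow with bounded curvature.

\section{Energy identities}\label{stresssection}

The letters $C$ and $c$ denote positive constants which depend at most on the rank of $E,$ as do the constants implicit in $O(\cdot)$ and $\asymp.$

We begin with the computation of \cite{lte}, \S 2. In an orthonormal frame, the stress-energy tensor is
$$S_{ij} = \LA F_{ik}, F_{jk} \RA - \tfrac14 g_{ij} \LA F_{k\ell}, F_{k\ell} \RA.$$
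Its trace vanishes, and the Bianchi identity gives $\nabla_i S_{ij} = \LA D^*F_k, F_{kj} \RA.$ Since $\partial_t F = - DD^*F,$ we have
$$\tfrac12 \partial_t |F|^2 + |D^*F|^2 = \nabla_j \LA D^*F_k, F_{kj} \RA = \nabla_j \nabla_i S_{ij}.$$
Thus, for $\chi \in C_c^\infty(M),$
\begin{equation}\label{identity}
\begin{split}
\frac12 \frac{d}{dt} \int \chi |F|^2 \, dV + \int \chi |D^*F|^2 \, dV & = - \int \LA D^*F_k, F_{kj} \RA \nabla_j \chi \, dV \\
& = \int S_{ij} \nabla_i \nabla_j \chi \, dV.
\end{split}
\end{equation}

\begin{lemma}\label{locallemma}
Let $|\chi| \leq 1.$ Suppose that over the support of $\chi,$ and for $t_1 \leq t < t_2,$ we have $\int |F(t)|^2 \, dV \leq E_0$ and $\iint |D^*F|^2 \, dV dt \leq \delta^2.$ Then
$$\int_{t_1}^{t_2} \left| \frac{d}{dt} \int \chi |F|^2 \, dV \right| dt \leq 2\delta^2 + C \delta \sqrt{E_0 (t_2 - t_1)} \, \sup |\nabla \chi|.$$
\end{lemma}
\begin{proof} Apply Cauchy-Schwarz to the first line of (\ref{identity}). \end{proof}

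Now fix $x_0 \in M.$ Write $r$ for the distance from $x_0,$ and put $B_\rho = B_\rho(x_0)$ and $U_\lambda^\rho = \bar{B}_\rho \setminus B_\lambda.$ Given a small $\epsilon > 0,$ we may arrange by rescaling that $\bar{B}_2$ is a compact ball in a normal coordinate chart, on which
\begin{equation}\label{metric}
|\partial^2 g_{ij}| \leq \epsilon.
\end{equation}
Choose a smooth nonincreasing function $\varphi,$ equal to one on $[0,1]$ and to zero on $[2,\infty).$

\begin{lemma}\label{weightedlemma}
Let $0 < \rho(t) \leq 1/2$ be smooth and nondecreasing on $[t_1,t_2],$ where $t_2 - t_1 \leq 1.$ Then $I(t) = \int r^2 \varphi(r/\rho(t)) |F(t)|^2 \, dV$ satisfies
$$I(t_1) \leq C I(t_2) + C \int_{t_1}^{t_2} \left( \int_{B_{2\rho}} r^2 |D^*F|^2 \, dV + \int_{U_\rho^{2\rho}} |F|^2 \, dV \right) dt.$$
\end{lemma}
\begin{proof}
Take $\chi = r^2 \varphi(r/\rho)$ in the second line of (\ref{identity}). The extra term coming from $\partial_t \chi$ is nonnegative. The Hessian of $\chi$ is bounded on $U_\rho^{2\rho}$ and equals $2g + O(r^2)$ on $B_\rho.$ As $S$ is traceless,
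$$\frac{dI}{dt} \geq - CI - 2 \int_{B_{2\rho}} r^2 |D^*F|^2 \, dV - C \int_{U_\rho^{2\rho}} |F|^2 \, dV.$$
Gronwall's inequality gives the claim.
\end{proof}

\subsection{Idea of the proof}

This paragraph and the next two are motivation only. Suppose that a bubble of size $\lambda$ at time $\tau_0$ has shrunk by a large factor at time $\tau_2.$ Put
$$L = |\log \lambda|, \qquad R = \sqrt{t - \tau_0}, \qquad \delta^2 = \int_{\tau_0}^{\tau_2} \left( 1 + \|D^*F\|_{L^2}^2 \right) dt.$$
We wish to show that $\delta^2 \gtrsim 1/L.$ The quantity $I$ drops by an amount of order $\lambda^2,$ which must be accounted for by the two integrals in Lemma \ref{weightedlemma}.

To control them, we estimate the integral of $|D^*F|^2$ over the neck with a weight comparable to
$$\frac{r^4}{\lambda^2 + r^5/R^3}.$$
The critical power $r^4$ is admissible because $D^*F$ is co-closed. The weight is zero at $t = \tau_0,$ so no initial data enter. Its time derivative is absorbed by the diffusion where $r \ll R,$ and is bounded elsewhere. Once $D^*F$ is controlled, $F$ is recovered at each fixed time from a first-order elliptic system.

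We then let the cutoff expand according to $\rho^4 = N \lambda^2 R^2,$ for a parameter $N \geq L.$ Up to negligible terms, the two integrals are bounded by
$$\lambda^2 \left( N \delta^2 + L/N \right).$$
If $L\delta^2$ were small, a suitable $N$ would make both terms small, which is impossible.

\section{$\epsilon$-regularity}\label{regsection}

Let $P_\sigma(x,t) = \bar{B}_\sigma(x) \times [t - \sigma^2, t].$ The following estimate is well known \cite{chenshen, instantons}. We include its proof, which uses Schoen's point selection \cite{schoen}.

\begin{prop}\label{epsreg}
Let $\epsilon$ be small, $\sigma \leq 1,$ and $\bar{B}_\sigma(x) \subset B_2.$ Suppose that $A$ solves (YM) on $P_\sigma(x,t),$ with $\int_{B_\sigma(x)} |F|^2 \, dV \leq 2\epsilon^2$ at each time. Then
$$|F(x,t)| \leq C \epsilon \sigma^{-2}, \qquad |D^*F(x,t)|^2 \leq C \sigma^{-6} \iint_{P_\sigma(x,t)} |D^*F|^2.$$
\end{prop}
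\begin{proof}
The form $\beta = D^*F$ satisfies
\begin{equation}\label{betaeq}
D^*\beta = 0, \qquad \partial_t \beta = - D^*D\beta + F \# \beta,
\end{equation}
where $\#$ is a bilinear contraction. By the Weitzenb\"ock formula, both $u = |F|^2$ and $u = |\beta|^2$ obey $(\partial_t + \nabla^*\nabla) u \leq C(1 + |F|)u.$ On any cylinder $P_\varsigma$ where $|F| \leq 4\varsigma^{-2},$ the parabolic mean value inequality \cite{moser} therefore bounds $u$ at the vertex by $C\varsigma^{-6} \iint_{P_\varsigma} u.$

Let $d$ be the parabolic distance to $(x,t),$ and let $p$ maximize $(\sigma - d)^2 |F|$ on $P_\sigma(x,t).$ We may assume that the maximum is positive. With $\sigma_0 = (\sigma - d(p))/2,$ we have $|F| \leq 4|F(p)|$ on $P_{\sigma_0}(p).$ Taking $\varsigma = \min (\sigma_0, |F(p)|^{-1/2})$ gives $\varsigma^4 |F(p)|^2 \leq C\epsilon^2 < 1.$ Hence $\varsigma = \sigma_0,$ and $|F| \leq C\epsilon\sigma^{-2}$ on $P_{\sigma/2}(x,t).$ The mean value inequality now applies to $|\beta|^2$ on this cylinder.
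\end{proof}

From here through Proposition \ref{costprop}, we assume (\ref{metric}), and that $A(t)$ is a smooth solution on $\bar{B}_2 \times [-1,1)$ with
\begin{equation}\label{basic}
\int_{B_2} |F(t)|^2 \, dV \leq E_0, \qquad \int_{-1}^1 b(t) \, dt \leq \delta_0^2, \qquad \text{where } b(t) = \int_{B_2} |D^*F(t)|^2 \, dV.
\end{equation}
Here $\epsilon$ is any positive number below a threshold depending only on the rank of $E.$ The number $\delta_0 \leq \epsilon$ is sufficiently small in terms of $\epsilon$ and $E_0.$

\begin{defn}
Let $0 < \lambda \leq e^{-10}$ and $0 \leq t < 1.$ We say that $A(t)$ has a \emph{$\lambda$-neck} if
$$\int_{U_{\lambda/2}^2} |F(t)|^2 \, dV \leq \epsilon^2.$$
\end{defn}

\begin{lemma}\label{necklemma}
If $A(t)$ has a $\lambda$-neck, then
$$\sup_{U_\lambda^1} r^2 |F(t)| \leq C\epsilon, \qquad \int_{U_\lambda^1} r^2 |D^*F(t)|^2 \, dV \leq C \delta_0^2.$$
\end{lemma}
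\begin{proof}
Let $x \in U_\lambda^1$ and $r = r(x).$ Apply Lemma \ref{locallemma} with a cutoff supported in $B_{r/2}(x).$ At all times in $[t - r^2, t],$ we find
$$\int_{B_{r/4}(x)} |F|^2 \, dV \leq \epsilon^2 + 2\delta_0^2 + C\delta_0 \sqrt{E_0} \leq 2\epsilon^2.$$
Proposition \ref{epsreg} gives the first claim, as well as
$$r^6 |D^*F(x,t)|^2 \leq C \int_{-1}^1 \! \int_{U_{r/2}^{2r}} |D^*F|^2.$$
The second follows by integrating against $r^{-4} dV$ and using Fubini's Theorem.
\end{proof}

\section{Evolution of curvature on the cylinder}\label{splitsection}

In this section we fix a time at which $A$ has a $\lambda$-neck, and work on $U_\lambda^1.$ The method of differentiating $L^2$ norms over spheres is taken from R\aa de \cite{radecay} and from \cite{lte}, \S 4.

\subsection{Cylindrical coordinates}

Let $s = \log r.$ By Gauss's Lemma,
$$\bar{g} = r^{-2} g = ds^2 + g_s$$
for a family of metrics $g_s$ on $S^3.$ By (\ref{metric}), $\bar{g}$ differs from the standard cylindrical metric by $O(\epsilon r^2)$ in $C^2.$

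We choose a radial gauge at the given time and denote $\partial_s$ by a prime. For the rest of this section, $d, d^*,$ and $\nabla$ are the covariant operators on the sphere $\{s\} \times S^3.$ Its Hodge star is $\star,$ and its $L^2$ inner product and norm are $(\cdot,\cdot)$ and $\|\cdot\|,$ all with respect to $g_s.$ Write
$$F = ds \wedge \Phi + \star \Psi, \qquad z = r^2 D^*F = \phi \, ds + \omega,$$
where $\Phi, \Psi, \omega$ are $\gothg_E$-valued 1-forms on the sphere. Pointwise norms of $z$ and of these components are taken in $\bar{g},$ so that $|z| = r^3 |D^*F|_g.$ The commutator of $\partial_s$ with $d$ is the bracket with $\Phi.$

Define nonnegative functions of $r$ and $t$ by
$$f^2 = \|\Phi\|^2 + \|\Psi\|^2, \qquad h^2 = \|\omega\|^2 + 9\|\phi\|^2, \qquad \gamma = f + \epsilon r^2.$$
The limits of an integral in $ds = dr/r$ will always be given as radii. Thus
\begin{equation}\label{dictionary}
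\int_{U_{r_1}^{r_2}} r^k |F|^2 \, dV = \int_{r_1}^{r_2} r^k f^2 \, ds, \qquad \int_{U_{r_1}^{r_2}} r^k |D^*F|^2 \, dV \asymp \int_{r_1}^{r_2} r^{k-2} h^2 \, ds.
\end{equation}
By Lemma \ref{necklemma} and the definition of $b,$
\begin{equation}\label{apriori}
\gamma \leq C\epsilon, \qquad \int_\lambda^1 h^2 \, ds \leq C\delta_0^2, \qquad \int_\lambda^1 r^{-2} h^2 \, ds \leq Cb.
\end{equation}

\begin{lemma}\label{spherelemma}
Put $\|u\|_1^2 = \|u\|^2 + \|du\|^2 + \|d^*u\|^2.$ For $\gothg_E$-valued forms $u, \alpha, \psi$ on the sphere, with $\alpha$ of degree one and $\psi$ of degree zero, we have
\begin{gather}
\tag{$a$} \|u\|_{L^4} + \|\nabla u\| \leq C \|u\|_1 \\
\tag{$b$} (4 - C\gamma) \|\alpha\|^2 \leq \|d\alpha\|^2 + \tfrac43 \|d^*\alpha\|^2 \\
\tag{$c$} 20 \, (\psi, d^*\alpha) \leq \tfrac{25}{3} \|d\psi\|^2 + 4 \|d^*\alpha\|^2 + C\gamma \left( \|\psi\|_1^2 + \|\alpha\|_1^2 \right).
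\end{gather}
\end{lemma}
\begin{proof}
Consider first the round metric and the trivial connection, with $\gamma = 0.$ Then $\|\cdot\|_1$ is equivalent to the $H^1$ norm, which gives ($a$). The lowest eigenvalue of the Hodge Laplacian is $4$ on coexact 1-forms and $3$ on exact 1-forms, which gives ($b$). Since $d^*\alpha$ has mean zero, the Poincar\'e inequality yields $(\psi, d^*\alpha) \leq 3^{-1/2} \|d\psi\| \|d^*\alpha\|,$ which gives ($c$).

In general we use the following result of Uhlenbeck (\cite{uhlenbeck}, Theorem 2.5): a connection on the round $S^3$ whose curvature $\Omega$ is sufficiently small in $L^\infty$ has a gauge in which its connection form $a$ is co-closed, with $\|a\|_{L^\infty} \leq C\|\Omega\|_{L^\infty}.$ By Lemma \ref{necklemma}, this applies to the restriction of $A.$ As $S^3$ has no harmonic 1-forms,
$$\|a\|_{H^1} \leq C \|\Omega - a \wedge a\|_{L^2} \leq Cf + C\epsilon \|a\|_{L^2}.$$
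Hence $\|a\|_{L^4} \leq Cf.$ It follows that $d, d^*,$ and $\nabla$ differ from their round, untwisted counterparts by operators $H^1 \to L^2$ of norm at most $C\gamma.$ For small $\epsilon,$ the norm $\|\cdot\|_1$ is therefore still equivalent to the $H^1$ norm, and ($a$) persists. Each term in ($b$) and ($c$) changes by at most $C\gamma$ times the squared $\|\cdot\|_1$ norms of the forms involved. This proves ($c$), and ($b$) follows after dividing by $1 + C\gamma.$
\end{proof}

\subsection{An elliptic inequality for $F$}

\begin{prop}\label{fprop}
Let $Q = \gamma f^2 + fh + h^2.$ There is a smooth function $\mathcal{E}(s),$ with $|\mathcal{E}| \leq CQ,$ such that
$$(f^2)'' - 16 f^2 \geq \mathcal{E}' - CQ.$$
\end{prop}
\begin{proof}
We have $*F = ds \wedge \Psi + \star\Phi,$ while $DF = 0$ and $|D{*F}|_{\bar g} = |z|.$ In components,
\begin{align*}
\|\Psi' - \star d\Phi\| & \leq C\gamma f, & d^*\Psi & = 0, \\
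\|\Phi' - \star d\Psi\| & \leq C\gamma f + h, & \|d^*\Phi\| & \leq h,
\end{align*}
where the terms $C\gamma f$ come from differentiating $\star.$ Let
$$k = \int_{S^3} \LA \Psi \wedge d\Phi \RA = (\Psi, \star d\Phi) = (\Phi, \star d\Psi), \qquad \mathcal{E} = (f^2)' - 4k.$$
Then $|\mathcal{E}| \leq CQ,$ and it remains to show that $k' \geq 4f^2 - CQ.$

Put $y = (\|d\Phi\|^2 + \|d\Psi\|^2)^{1/2}.$ By Lemma \ref{spherelemma}$a$-$b,$
\begin{equation}\label{ybound}
(2 - C\gamma) f \leq y + 2h, \qquad \|\Phi\|_{L^4} \leq C(y + h).
\end{equation}
Therefore
\begin{align*}
k' & \geq (\Psi', \star d\Phi) + (\Phi', \star d\Psi) - C \|\Psi\| \|\Phi\|_{L^4}^2 \\
& \geq y^2 - yh - C\gamma (y^2 + h^2) \geq (1 - C\gamma)(y - h)^2 - Ch^2.
\end{align*}
By (\ref{ybound}), $y - h \geq (2 - C\gamma) f - 3h.$ Whatever the sign of the right-hand side, this implies $(y - h)^2 \geq (4 - C\gamma) f^2 - 12 fh.$
\end{proof}

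\subsection{A parabolic inequality for $D^*F$}

As observed in \cite{lte}, the identity $D^*D^*F = 0$ improves the decay of $D^*F.$ The effect is related to the improvement in Hardy's inequality for divergence-free fields \cite{costin, hamamoto}. The factor $9$ in the definition of $h$ allows us to capture it in one scalar inequality.

\begin{prop}\label{hprop}
For every $a \in [0,3],$
$$r^2 \partial_t h^2 \leq (h^2)'' - (4 + a)(h^2)' + (a^2 + C\gamma) h^2.$$
\end{prop}
\begin{proof}
Let $\bar{D}^*$ be the adjoint of $D$ for $\bar{g}.$ Then $D^* = r^{-4} \bar{D}^* r^2$ on 1-forms and $D^* = r^{-2}\bar{D}^*$ on 2-forms. So (\ref{betaeq}) becomes
$$\bar{D}^* z = 0, \qquad r^2 \partial_t z = - r^2 \bar{D}^* D (r^{-2} z) + F \# z,$$
with the contraction now taken in $\bar{g}.$ The first equation says that
\begin{equation}\label{constraint}
d^*\omega = \phi' + H\phi,
\end{equation}
where $H = \frac12 \operatorname{tr}(g_s^{-1} g_s')$ is $O(\epsilon r^2)$ in $C^1.$ For the second, note that
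$$D(r^{-2}z) = r^{-2} (ds \wedge \xi + d\omega), \qquad \xi = \omega' - 2\omega - d\phi.$$
Write $\equiv$ for equality up to terms bounded by
$$C (|\Phi| + |\Psi|) |z| + C \epsilon r^2 \left( |z| + |\phi'| + |\omega'| + |\nabla \phi| + |\nabla \omega| \right).$$
Commuting $\partial_s$ with $d$ and $d^*,$ and using (\ref{constraint}), we obtain
\begin{align*}
r^2 \partial_t \omega & \equiv \xi' - 2\xi - d^*d\omega \equiv \omega'' - 4\omega' + 4\omega - (d^*d + dd^*)\omega + 2 d\phi, \\
r^2 \partial_t \phi & \equiv d^*\xi \equiv \phi'' - 4\phi' - d^*d\phi + 2 d^*\omega.
\end{align*}

Pair these equations with $\omega$ and $9\phi,$ and put $Z = \|\omega'\|^2 + 9\|\phi'\|^2.$ Lemma \ref{spherelemma}$a$ controls the errors, including those from differentiating $g_s.$ The result is
\begin{align*}
\tfrac12 \left( r^2 \partial_t - \partial_s^2 + 4\partial_s \right) h^2 \leq {} & - Z + 4\|\omega\|^2 - \|d\omega\|^2 - \|d^*\omega\|^2 - 9\|d\phi\|^2 \\
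& + 20 \, (\phi, d^*\omega) + C\gamma \left( Z + \|\phi\|_1^2 + \|\omega\|_1^2 \right).
\end{align*}
Apply Lemma \ref{spherelemma}$c,$ and discard the remaining negative multiple of $\|d\phi\|^2.$ Then apply Lemma \ref{spherelemma}$b$ to the term $-(1 - C\gamma)\|d\omega\|^2.$ The right-hand side is at most
$$- Z + \left( \tfrac{13}{3} + C\gamma \right) \|d^*\omega\|^2 + C\gamma (Z + h^2).$$
By (\ref{constraint}), $\|d^*\omega\|^2 \leq \frac19 Z + C\gamma(Z + h^2).$ Since $\frac{13}{27} < \frac12,$ we conclude for small $\epsilon$ that
$$\left( r^2 \partial_t - \partial_s^2 + 4\partial_s \right) h^2 \leq - Z + C\gamma h^2.$$
Finally, add the inequality $a (h^2)' \leq 2ah\sqrt{Z} + C\gamma h^2 \leq Z + (a^2 + C\gamma) h^2.$
\end{proof}

\section{Decay estimates}\label{decaysection}

Let $0 \leq \zeta \leq 1$ be a smooth cutoff, supported in $\lambda < r < 1$ and equal to one for $2\lambda \leq r \leq 1/2,$ with $|\zeta'| + |\zeta''| \leq C.$ We call $[\lambda, 2\lambda]$ and $[1/2, 1]$ the \emph{ends} of the neck. Put $G(r,u) = \min(r/u, u/r),$ and note that
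\begin{equation}\label{triangle}
G(r_1, r_2) \, G(r_2, r_3) \leq G(r_1, r_3), \qquad \int_0^\infty G(r,u) \, \frac{du}{u} = 2.
\end{equation}

\begin{lemma}\label{staticlemma}
Suppose that $A(t)$ has a $\lambda$-neck. Then at time $t,$ for $\lambda \leq r \leq 1,$
\begin{gather}
\tag{$a$} f(r)^2 \leq C\epsilon^2 \left( \frac{\lambda^4}{r^4} + r^4 \right) + C \int_\lambda^1 G(r,u)^4 \, Q(u) \, \frac{du}{u} \\
\tag{$b$} f(r)^2 \leq C\epsilon^2 \left( \frac{\lambda^3}{r^3} + r^3 \right) + C \int_\lambda^1 G(r,u)^3 \, h(u)^2 \, \frac{du}{u}.
\end{gather}
Moreover, there is a constant $K \geq 1,$ depending only on the rank of $E,$ such that
\begin{equation}\tag{$c$}
\int_{U_{K\lambda}^{1/K}} |F(t)|^2 \, dV \leq \frac{\epsilon^2}{4}.
\end{equation}
\end{lemma}
\begin{proof}
On the ends, ($a$) follows from $f \leq C\epsilon.$ For any other $r,$ multiply Proposition \ref{fprop} by $\zeta G(r,\cdot)^4$ and integrate by parts. Since $(\partial_s^2 - 16) G(r,\cdot)^4$ is $-8$ times the Dirac mass at $\log r,$ the left-hand side gives $-8f(r)^2$ plus cutoff terms of size $C\epsilon^2(\lambda^4/r^4 + r^4).$ The right-hand side is at least $-C\int G^4 Q \, ds.$ This proves ($a$).

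Let $W(r)$ be the right-hand side of ($b$) with $C = 1,$ and let $X = \max f^2/W.$ By (\ref{triangle}), $G(r,u)^3 W(u) \leq W(r).$ For small $\epsilon,$ the term $CQ$ in ($a$) is at most $\frac14 f^2$ plus a constant times $h^2.$ Hence
$$f(r)^2 \leq C W(r) + \frac{X}{4} W(r) \int_\lambda^1 G(r,u) \, \frac{du}{u} \leq \left( C + \frac{X}{2} \right) W(r).$$
So $X \leq 2C,$ which is ($b$).

Integrating ($b$) and using (\ref{apriori}), we bound the integral in ($c$) by $C\epsilon^2 K^{-3} + C\delta_0^2.$ This suffices for large $K$ and small $\delta_0/\epsilon.$
\end{proof}

The next result is the main estimate of the paper.

\begin{thm}\label{decaythm}
Suppose that $A(t)$ has a $\lambda$-neck for all $t \in [\tau_0, \tau_2] \subset [0,1).$ Put
$$L = |\log \lambda|, \qquad R = \sqrt{t - \tau_0}, \qquad \delta^2 = \int_{\tau_0}^{\tau_2} (1 + b) \, dt,$$
and for $\tau_0 < t \leq \tau_2,$ define
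$$v = \left( \frac{\lambda^2}{r^2} + \frac{r^3}{R^3} \right)^{1/2}, \qquad p = L\lambda^2 + \frac{r^5}{R^3}, \qquad \theta(t) = 1 + b + \int_\lambda^1 \frac{h^2}{p} \, ds.$$
Then for $\tau_0 < t \leq \tau_2$ and $\lambda \leq r \leq 1,$
\begin{gather}
\tag{$a$} \int_{2\lambda}^{1/2} \frac{h^2}{v^2} \, ds \leq C\delta^2, \qquad \int_{\tau_0}^{\tau_2} \theta \, dt \leq C\delta^2 \\
\tag{$b$} f^2 \leq C \left( \frac{\lambda^4}{r^4} + \frac{\lambda^3 r^4}{R^7} + \left( L\lambda^2 + \frac{r^4}{R^2} \right) \theta \right).
\end{gather}
\end{thm}

\begin{proof}
Let $\ell = \lambda^{2/5} R^{3/5},$ and introduce the weight
$$m = \lambda^{-2} \, r^{-1/L} \, e^{\lambda/(10r)} \left( 1 + \frac{r}{\ell} \right)^{-5}, \qquad \nu = -\frac{m'}{m} = \frac1L + \frac{\lambda}{10r} + \frac{5r}{r + \ell}.$$
The two middle factors of $m$ lie between $1$ and $e$ on the neck; their purpose is to keep $\nu$ from being too small. We have $\nu \geq 1/L$ everywhere, $\nu \geq 1$ for $r \geq \ell,$ and $\ell \leq \max(r,R).$ Consequently
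\begin{equation}\label{weightbounds}
m \asymp \frac{1}{\lambda^2 + r^5/R^3} = \frac{1}{r^2v^2}, \qquad \nu m \geq \frac{c}{p}, \qquad \nu \geq c \min(v,1).
\end{equation}
Since $R \leq 1,$ on the ends we have $v \geq c$ and $m + 1/p \leq Cr^{-2}.$

We claim that
\begin{equation}\label{supersolution}
r^2 \partial_t m + m'' + \left( \left( 4 + \tfrac{\nu}{2} \right) m \right)' + \tfrac{\nu^2}{4} m \leq - \tfrac{1}{32} \nu m + Cr^{-2}.
\end{equation}
The last three terms on the left add up to $\left( \frac34 \nu^2 - 4\nu - \frac12 \nu' \right) m.$ Here $0 < \nu \leq 5.2$ and $-\nu' \leq \min(\nu, \frac{1}{10}).$ Considering $\nu \leq 4$ and $\nu \geq 4$ separately, we see that the sum is at most $-\frac{1}{20}\nu m.$ The first term is
$$r^2 \partial_t m = \frac32 \, \frac{r^2}{R^2} \, \frac{r}{r + \ell} \, m.$$
For $r \leq R/4$ this is at most $\frac{3}{160}\nu m.$ For $r \geq R/4$ it is at most $CR/r^3 \leq Cr^{-2},$ because $m \leq CR^3/r^5.$ This proves (\ref{supersolution}).

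Now set
$$J(t) = \int_\lambda^1 \zeta m r^2 h^2 \, ds \asymp \int_\lambda^1 \zeta \, \frac{h^2}{v^2} \, ds.$$
As $t \searrow \tau_0,$ the weight $m$ tends uniformly to zero, so $J(t) \to 0.$

Consider a time at which $J \leq \epsilon^2.$ Using (\ref{apriori}) on the ends, we have $\int_\lambda^1 h^2 v^{-2} \, ds \leq C\epsilon^2.$ Since $G(r,u)^3 v(u)^2 \leq v(r)^2,$ Lemma \ref{staticlemma}$b$ gives $f \leq C\epsilon v.$ Also $r^2 \leq v,$ so
\begin{equation}\label{gammabound}
\gamma \leq C\epsilon \min(v,1) \leq C\epsilon\nu.
\end{equation}
Apply Proposition \ref{hprop} with $a = \nu/2$ at each point, multiply by $\zeta m,$ and integrate by parts. By (\ref{gammabound}), the term $C\gamma$ is absorbed by the negative term in (\ref{supersolution}). Derivatives of $\zeta$ occur only on the ends, where $m \leq Cr^{-2}.$ Thus
\begin{equation}\label{Jinequality}
\frac{dJ}{dt} + \frac{1}{64} \int_\lambda^1 \zeta \nu m h^2 \, ds \leq C \int_\lambda^1 r^{-2} h^2 \, ds \leq Cb.
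\end{equation}
We may assume $C\delta_0^2 < \epsilon^2,$ so $J$ can never reach $\epsilon^2.$ Hence (\ref{gammabound}) and (\ref{Jinequality}) hold on all of $(\tau_0, \tau_2].$ Integrating (\ref{Jinequality}) and using (\ref{weightbounds}) proves ($a$), since the ends contribute at most $Cb$ to $\theta.$

To prove ($b$), fix $t.$ Inserting $G(r,u)^3 \leq r^2/u^2$ in Lemma \ref{staticlemma}$b$ gives
\begin{equation}\label{crude}
f^2 \leq C \left( \lambda^3/r^3 + r^2\theta \right),
\end{equation}
which implies ($b$) for $r \geq R.$ It remains to consider a radius $r_* \in [\lambda, R].$ Put
$$w = G(r_*, \cdot)^2, \qquad X = \max_{\lambda \leq r \leq R} wf \geq f(r_*).$$
By Lemma \ref{staticlemma}$a$ and (\ref{triangle}),
\begin{equation}\label{Xbound}
X^2 \leq C \left( \frac{\lambda^4}{r_*^4} + r_*^4 \right) + C \int_\lambda^1 w^2 Q \, ds.
\end{equation}
On $[R,1],$ we use (\ref{apriori}) and (\ref{crude}) to get
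$$\int_R^1 w^2 Q \, ds \leq C r_*^4 \int_R^1 \frac{f^2 + h^2}{r^4} \, ds \leq C r_*^4 \left( \frac{\lambda^3}{R^7} + \frac{\theta}{R^2} \right).$$
On $[\lambda, R],$ (\ref{gammabound}) gives $\int_\lambda^R \gamma \, ds \leq C\epsilon.$ Moreover $w^2 p \leq L\lambda^2 w^2 + r_*^4 r/R^3,$ so the supremum and the integral of $w^2p$ over this range are both at most $C\Lambda,$ where $\Lambda = L\lambda^2 + r_*^4/R^2.$ By Cauchy-Schwarz,
\begin{align*}
\int_\lambda^R w^2 Q \, ds & \leq C\epsilon X^2 + X \int_\lambda^R wh \, ds + \int_\lambda^R w^2h^2 \, ds \\
& \leq C\epsilon X^2 + CX\sqrt{\Lambda\theta} + C\Lambda\theta.
\end{align*}
Substitute these bounds in (\ref{Xbound}), absorb the terms containing $X,$ and note that $r_*^4 \leq \Lambda\theta.$ This gives ($b$) at $r_*.$
\end{proof}

\section{Proof of Main Theorem}\label{proofsection}

\begin{prop}\label{costprop}
There exist $\kappa, \eta, \lambda_0 \in (0,1),$ depending on $\epsilon$ and $E_0,$ with the following property. Let $0 < \lambda < \lambda_0$ and $0 \leq \tau_0 \leq \tau_2 < 1.$ Suppose that $A(t)$ has a $\lambda$-neck for $\tau_0 \leq t \leq \tau_2,$ that $A(\tau_2)$ has a $\kappa\lambda$-neck, and that
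\begin{equation}\label{bubble}
\int_{U_{\lambda/2}^{K\lambda}} |F(\tau_0)|^2 \, dV \geq \frac{\epsilon^2}{2}.
\end{equation}
Then
$$\int_{\tau_0}^{\tau_2} (1 + b) \, dt > \frac{\eta^2}{|\log \lambda|}.$$
\end{prop}
\begin{proof}
We use the notation of Theorem \ref{decaythm}, and suppose instead that $L\delta^2 \leq \eta^2.$ Put
$$N = L/\eta, \qquad \tau_1 = \tau_0 + N\lambda^2,$$
so that $N\delta^2 \leq \eta.$ We shall choose $\lambda_0$ last, and may therefore assume $N \geq 4K^2,$ $16N\lambda^2 \leq 1,$ and $2K^2\lambda \leq 1.$

Let $U = U_{\lambda/4}^{2K\lambda}.$ For $\tau_0 \leq t \leq \min(\tau_1, \tau_2)$ and small $\eta,$ Lemma \ref{locallemma} and (\ref{bubble}) give
\begin{equation}\label{persist}
\int_U |F(t)|^2 \, dV \geq \frac{\epsilon^2}{2} - 2\eta - C\sqrt{E_0\eta} > \frac{\epsilon^2}{4}.
\end{equation}
If $\kappa \leq 1/(4K),$ then Lemma \ref{staticlemma}$c,$ applied to the $\kappa\lambda$-neck, shows that (\ref{persist}) fails at $t = \tau_2.$ Hence $\tau_1 < \tau_2.$

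We apply Lemma \ref{weightedlemma} on $[\tau_1, \tau_2],$ with
$$\rho^4 = N\lambda^2R^2.$$
On this interval $2K\lambda \leq \rho \leq \min(R, 1/2),$ and in particular $\rho^5/R^3 \leq N\lambda^2.$ From (\ref{persist}),
\begin{equation}\label{term1}
I(\tau_1) \geq \epsilon^2\lambda^2/64.
\end{equation}

For $r \leq 2\rho$ we have $p \leq CN\lambda^2.$ So (\ref{dictionary}) and Theorem \ref{decaythm}$a$ yield
\begin{equation}\label{term2}
\int_{\tau_1}^{\tau_2} \!\!\! \int_{B_{2\rho}} r^2 |D^*F|^2 \, dV dt \leq \int_{\tau_1}^{\tau_2} \left( \lambda^2 b + CN\lambda^2\theta \right) dt \leq C\eta\lambda^2.
\end{equation}
Since $dt = d(R^2)$ and $N\lambda^2 \leq R^2 \leq 1,$ Theorem \ref{decaythm}$b$ yields
\begin{equation}\label{term3}
\begin{split}
\int_{\tau_1}^{\tau_2} \!\!\! \int_{U_\rho^{2\rho}} |F|^2 \, dV dt & \leq C \int_{\tau_1}^{\tau_2} \left( \frac{\lambda^2}{NR^2} + \frac{N\lambda^5}{R^5} + N\lambda^2\theta \right) dt \\
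& \leq C\lambda^2 \left( \frac{L}{N} + N^{-1/2} + N\delta^2 \right) \leq C\lambda^2 \left( \eta + N^{-1/2} \right).
\end{split}
\end{equation}

At time $\tau_2,$ we integrate Lemma \ref{staticlemma}$b$ for the $\kappa\lambda$-neck, and obtain
\begin{align*}
I(\tau_2) & \leq E_0\kappa^2\lambda^2 + \int_{\kappa\lambda}^{2\rho} r^2f^2 \, ds \\
& \leq (E_0 + C)\kappa^2\lambda^2 + C\rho^5 + C \int_{\kappa\lambda}^1 \min \left( r^2, \frac{\rho^5}{r^3} \right) h^2 \, ds.
\end{align*}
By (\ref{apriori}) for the same neck, the ranges $r \leq 2\lambda$ and $r \geq 1/2$ contribute at most $C\delta_0^2(\lambda^2 + \rho^5)$ to the last integral. In between,
$$\min \left( r^2, \rho^5/r^3 \right) v^2 \leq \lambda^2 + \rho^5/R^3 \leq 2N\lambda^2,$$
so Theorem \ref{decaythm}$a$ bounds the contribution by $CN\lambda^2\delta^2.$ As $\rho^4 \leq N\lambda^2,$ we arrive at
\begin{equation}\label{term4}
I(\tau_2) \leq C\lambda^2 \left( (1 + E_0)\kappa^2 + \delta_0^2 + \eta + N^{5/4}\lambda^{1/2} \right).
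\end{equation}

Insert (\ref{term1}--\ref{term4}) in Lemma \ref{weightedlemma} and divide by $\lambda^2$:
$$\epsilon^2 \leq C \left( \delta_0^2 + (1 + E_0)\kappa^2 + \eta \right) + C \left( N^{-1/2} + N^{5/4}\lambda^{1/2} \right).$$
Fix $\delta_0, \kappa,$ and $\eta$ so that the first group of terms is below $\epsilon^2/2.$ The second group tends to zero with $\lambda,$ because $N = |\log\lambda|/\eta.$ For small $\lambda_0$ we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By (\ref{finiteenergy}) and Lemma \ref{locallemma}, $\int \chi |F(t)|^2 \, dV$ has a limit as $t \to T$ for each $\chi \in C_c^\infty(M).$ The measures $|F(t)|^2 dV$ have mass at most some $E_0,$ so they converge weakly to a finite Radon measure $\mu.$ To prove (\ref{noconcentration}), it suffices to show that $\mu$ has no atoms.

Suppose that $\mu(\{x_0\}) > 0.$ Fix $\epsilon,$ small enough for the preceding sections, with $\epsilon^2 < \mu(\{x_0\}).$ Let $\delta_0, \kappa, \eta$ be the corresponding constants. Replace $g$ by $r_0^{-2}g$ and $t$ by $1 + (t - T)/r_0^2,$ which preserves (YM) and both integrals in (\ref{finiteenergy}). For sufficiently small $r_0,$ the assumptions (\ref{metric}) and (\ref{basic}) hold, and
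$$\mu \left( \bar{B}_2 \setminus \{x_0\} \right) < \epsilon^2/4.$$
By weak convergence,
\begin{equation}\label{limits}
\liminf_{t \to 1} \int_{B_2} |F(t)|^2 \, dV > \epsilon^2, \qquad \limsup_{t \to 1} \int_{U_\sigma^2} |F(t)|^2 \, dV < \frac{\epsilon^2}{4} \quad (0 < \sigma < 2).
\end{equation}

Put $\lambda_i = \kappa^i,$ and let $t_i$ be the last time in $[0,1)$ at which
$$\int_{U_{\lambda_i/2}^2} |F(t_i)|^2 \, dV = \epsilon^2.$$
At any fixed time close to $1,$ the integral over this annulus exceeds $\epsilon^2$ for all large $i,$ by the first part of (\ref{limits}). For fixed $i,$ it is eventually less than $\epsilon^2,$ by the second part. Hence $t_i$ is defined for large $i,$ and $t_i \leq t_{i+1} \to 1.$ Moreover, $A(t)$ has a $\lambda_i$-neck for all $t \geq t_i.$

For large $i,$ each of $U_{K\lambda_i}^{1/K}$ and $U_{1/K}^2$ contributes at most $\epsilon^2/4$ to the integral at time $t_i,$ by Lemma \ref{staticlemma}$c$ and (\ref{limits}). So (\ref{bubble}) holds with $\lambda = \lambda_i$ and $\tau_0 = t_i.$ Proposition \ref{costprop} therefore applies on $[t_i, t_{i+1}]$ for all $i$ beyond some $i_0,$ and
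$$1 + \delta_0^2 \geq \sum_{i \geq i_0} \int_{t_i}^{t_{i+1}} (1 + b) \, dt \geq \frac{\eta^2}{|\log \kappa|} \sum_{i \geq i_0} \frac1i = \infty.$$
This contradiction proves (\ref{noconcentration}).

By (\ref{noconcentration}) and Proposition \ref{epsreg}, $|F|$ is bounded on compact subsets of $M,$ uniformly up to time $T.$ We now use the local derivative estimates (Weinkove \cite{weinkove}, Theorem 2.2): if $\sigma$ is small and $|F| \leq \sigma^{-2}$ on $P_\sigma(x,t),$ then $|\nabla_A^k F(x,t)| \leq C_k \sigma^{-2-k},$ with $C_k$ depending on $k$ and the local geometry. Thus every covariant derivative of $\partial_t A = -D^*F$ is locally bounded up to time $T.$

In a fixed local trivialization, $\partial_t \partial^k A$ is a polynomial in these covariant derivatives and in $\partial^j A$ for $j < k.$ By induction on $k,$ it is locally bounded. Each $\partial^k A$ is therefore locally uniformly Lipschitz in $t,$ and $A(t)$ converges in $C^\infty_{loc}$ as $t \to T.$
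\end{proof}

\begin{thebibliography}{99}

\bibitem{cdy} K.-C. Chang, W.-Y. Ding, and R. Ye, \emph{Finite-time blow-up of the heat flow of harmonic maps from surfaces}, J. Differential Geom. \textbf{36} (1992), 507--515.

\bibitem{chenshen} Y. Chen and C.-L. Shen, \emph{Monotonicity formula and small action regularity for Yang-Mills flows in higher dimensions}, Calc. Var. PDE \textbf{2} (1994), 389--403.

\bibitem{costin} O. Costin and V. Maz'ya, \emph{Sharp Hardy-Leray inequality for axisymmetric divergence-free fields}, Calc. Var. PDE \textbf{32} (2008), 523--532.

\bibitem{gap} A. Dayaprema and A. Waldron, \emph{Parabolic gap theorems for the Yang-Mills energy}, arXiv:2412.21050.

\bibitem{donsurface} S. K. Donaldson, \emph{Anti self-dual Yang-Mills connections over complex algebraic surfaces and stable vector bundles}, Proc. London Math. Soc. \textbf{50} (1985), 1--26.

\bibitem{hamamoto} N. Hamamoto, \emph{Sharp Hardy-Leray inequality for solenoidal fields}, arXiv:2305.12177.

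\bibitem{kozono} H. Kozono, Y. Maeda, and H. Naito, \emph{Global solution for the Yang-Mills gradient flow on 4-manifolds}, Nagoya Math. J. \textbf{139} (1995), 93--128.

\bibitem{moser} J. Moser, \emph{A Harnack inequality for parabolic differential equations}, Comm. Pure Appl. Math. \textbf{17} (1964), 101--134.

\bibitem{naito} H. Naito, \emph{Finite time blowing-up for the Yang-Mills gradient flow in higher dimensions}, Hokkaido Math. J. \textbf{23} (1994), 451--464.

\bibitem{rade} J. R\aa de, \emph{On the Yang-Mills heat equation in two and three dimensions}, J. Reine Angew. Math. \textbf{431} (1992), 123--163.

\bibitem{radecay} J. R\aa de, \emph{Decay estimates for Yang-Mills fields: two new proofs}, in Global Analysis in Modern Mathematics, Publish or Perish, 1993, 91--105.

\bibitem{sstz} A. Schlatter, M. Struwe, and A. S. Tahvildar-Zadeh, \emph{Global existence of the equivariant Yang-Mills heat flow in four space dimensions}, Amer. J. Math. \textbf{120} (1998), 117--128.

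\bibitem{schoen} R. Schoen, \emph{Analytic aspects of the harmonic map problem}, in Seminar on Nonlinear Partial Differential Equations, MSRI Publ. \textbf{2}, Springer, 1984, 321--358.

\bibitem{struwe} M. Struwe, \emph{The Yang-Mills flow in four dimensions}, Calc. Var. PDE \textbf{2} (1994), 123--150.

\bibitem{uhlenbeck} K. Uhlenbeck, \emph{Removable singularities in Yang-Mills fields}, Comm. Math. Phys. \textbf{83} (1982), 11--29.

\bibitem{instantons} A. Waldron, \emph{Instantons and singularities in the Yang-Mills flow}, Calc. Var. PDE \textbf{55} (2016), Art. 113.

\bibitem{lte} A. Waldron, \emph{Long-time existence for Yang-Mills flow}, Invent. Math. \textbf{217} (2019), 1069--1147; arXiv:1610.03424.

\bibitem{weinkove} B. Weinkove, \emph{Singularity formation in the Yang-Mills flow}, Calc. Var. PDE \textbf{19} (2004), 211--220.

\end{thebibliography}

\end{document}
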